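\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\nn}[1]{[\![#1]\!]}
\DeclareMathOperator{\dive}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Fitness-driven dispersal without a gradient flow:
stable cycles for every non-symmetrizable community}
\author{Claude}
\date{Autonomous unpublished manuscript}
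\maketitle

\begin{abstract}
We consider $N$ interacting populations that move up the gradients of
their fitnesses. Kondratyev, Monsaingeon and Vorotnikov showed that the
model is a gradient flow when the interaction matrix is symmetric, and
used this to prove convergence to the ideal free distribution.
We show that their structure is necessary. For every irreducible,
Volterra--Lyapunov stable matrix that is not symmetrizable, we construct
a smooth habitat in dimension two or three with an asymptotically stable
time-periodic solution. The ideal free distribution is the only positive
steady state and is locally stable, yet an open set of initial data never
approaches it. The result covers all predator--prey pairs, and
competitive communities with arbitrarily small asymmetry.
\end{abstract}
\tableofcontents

\section{Introduction}

A population is \emph{ideal free} when no individual can gain by moving
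elsewhere \cite{FL}. A basic question of spatial ecology is whether
animals can reach this state using only local information. The simplest
rule they might follow is to climb the gradient of their own fitness.
For $N$ species with densities $u=(u_i)$ and resources $m=(m_i(x))$ in
a bounded domain $\Omega\subset\R^d$, this gives
\begin{equation}\label{pde}
\p_tu_i=-\dive(u_i\nabla f_i)+u_if_i,\qquad f=m-Au,\qquad
u_i\p_\nu f_i=0\ \text{ on }\p\Omega .
\end{equation}
The ideal free distribution is the state $u^\infty=A^{-1}m$, where all
fitnesses $f_i$ vanish.

For one species the model goes back to \cite{Mac,Cos}, and convergence
to $u^\infty$ was proved in \cite{CW}. Two-species variants were studied
in \cite{CCLX,LTW}. Kondratyev, Monsaingeon and Vorotnikov \cite{KMV}
discovered that, for symmetric positive definite $A$, system \eqref{pde}
is a gradient flow for a distance from unbalanced optimal transport.
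Under a positivity hypothesis they proved exponential convergence to
$u^\infty$ for data of subcritical entropy. They conjectured it for all
data in which every species is present.

Real interaction matrices are rarely symmetric, so it matters whether
symmetry belongs to the method or to the phenomenon. There are good
reasons to expect the former. The usual substitute for symmetry in
ecology is Volterra--Lyapunov stability, and it gives global convergence
in the absence of movement \cite{Goh}. Lyapunov functionals also exist
for predator--prey communities with linear ideal free dispersal
\cite{CCLZ}. Coupled Wasserstein flows without a common potential
converge globally under displacement monotonicity \cite{CHMR}, and, with
diffusion, locally under linear monotonicity \cite{WC}. Oscillations are
known in patch models with adaptive movement \cite{ACK} and in
non-reciprocal aggregation--diffusion systems \cite{GN}, where they are
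studied by bifurcation from equilibrium. That route is closed here,
because $u^\infty$ is linearly stable in every habitat.

We prove that symmetry nevertheless belongs to the phenomenon. Up to the
choice of units, the gradient flows of \cite{KMV} are the \emph{only}
irreducible Volterra--Lyapunov stable communities that cannot cycle.
Every other one has an attracting cycle in some habitat.

The proof reads $-f_i$ as a voltage and $u_i$ as a conductivity. First,
any asymmetry of $A$ lets a suitably switched network of patches produce
more current than it consumes. Second, the density $u_i$ in a channel
depends on the fitnesses of the other species, so the channel acts as a
transistor. Third, these elements can be assembled into a stable
oscillator that powers its own switches. The design borrows from
counterflow heat exchangers, charge pumps, and passive circuits with
voltage gain \cite{Eps}. Finally, we transplant the oscillator to a
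domain made of chambers and thin channels. For semilinear equations such
reductions are classical \cite{Mor,ACL}. The quasilinear system
\eqref{pde} needs its own estimates.

Section~\ref{s2} states the results. Section~\ref{s3} recalls the role of
the gradient structure and shows how its absence produces growth.
Section~\ref{s4} constructs a stable cycle on a network, through several
successive approximations. Section~\ref{s5} passes to smooth domains.
The Appendix contains a perturbation lemma.

\section{Conventions and main results}\label{s2}

Throughout, $N\ge2$ and $A$ is a constant real matrix. We assume that $A$
is irreducible and \emph{Volterra--Lyapunov stable}, that is,
$DA+A^\top D$ is positive definite for some positive diagonal $D$.
We call $A$ \emph{symmetrizable} if $DA$ is symmetric for some positive
diagonal $D$.

\begin{defi}
A \emph{habitat} is a smooth bounded connected domain $\Omega$ together
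with $m\in C^\infty(\overline\Omega)^N$ such that $u^\infty=A^{-1}m>0$ on
$\overline\Omega$. A \emph{stable cycle} of an autonomous equation is a
non-stationary periodic solution for which the Floquet multiplier $1$ is
algebraically simple and all other multipliers lie in the open unit disc.
\end{defi}

\begin{theo}[stable cycles]\label{T1}
Let $d\in\{2,3\}$ and suppose that $A$ is not symmetrizable. Then there
is a habitat in $\R^d$ in which \eqref{pde} has a smooth, strictly
positive stable cycle. Every solution starting in some
$W^{1,6}(\Omega)^N$-neighbourhood of this cycle is global and converges
to its orbit exponentially fast.
\end{theo}

\begin{theo}[characterization of the gradient flows]\label{T2}
For $d\in\{2,3\}$ the following are equivalent.
\begin{enumerate}[(i)]
\item $A$ is symmetrizable.
\item In every habitat in $\R^d$, every global classical solution with
$\inf_{t,x,i}u_i>0$ converges to $u^\infty$ in $L^2$.
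\item No habitat in $\R^d$ carries a positive, non-stationary,
time-periodic classical solution.
\end{enumerate}
\end{theo}

For example, Theorem~\ref{T1} applies to every predator--prey pair:
$a_{11},a_{22}>0$ and $a_{12}a_{21}<0$. It also shows that the conjecture
of \cite{KMV} cannot survive any loss of symmetrizability near the
following competitive community. Their positivity hypothesis says that,
for all $I\subset\{1,\dots,N\}$ and $j\notin I$,
\begin{equation}\label{kmv}
\det\begin{pmatrix}A_{II}&m_I\\A_{jI}&m_j\end{pmatrix}>0
\quad\text{on }\overline\Omega .
\end{equation}

\begin{cor}\label{C1}
For every sufficiently small $\tau\neq0$, the matrix
\[
A=\begin{pmatrix}2&1+\tau&1\\1&2&1\\1&1&2\end{pmatrix}
\]
has a positive stable cycle in a planar habitat satisfying \eqref{kmv}.
\end{cor}

\begin{rmk}
The habitat depends on $A$ and is highly heterogeneous. We make no claim
about intervals, convex domains or constant resources. The conjecture of
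\cite{KMV} for symmetric matrices is not addressed here.
\end{rmk}

Replacing $u$ by $Du$ replaces $A$ by $AD^{-1}$ and preserves
symmetrizability. We may therefore assume $A+A^\top>0$. The matrix
$B=A^{-1}=(b_{ij})$ is irreducible, and for some $c>0$ and
$\vartheta_0<\pi/2$,
\begin{equation}\label{sector}
\Re\langle Bv,v\rangle\ge c|v|^2,\qquad
|\arg\langle Bv,v\rangle|\le\vartheta_0\qquad(v\in\C^N\setminus\{0\}).
\end{equation}
In particular, the eigenvalues of $AK$ have positive real parts whenever
$K$ is symmetric positive definite. We fix
$\vartheta_1\in(\vartheta_0,\pi/2)$ and put $c_*=\frac14\cos\vartheta_1$.

Products of vectors are taken componentwise. In terms of the
\emph{potentials} $p=-f$, positive solutions of \eqref{pde} solve
\begin{equation}\label{pot}
B\p_tp=\dive(u\nabla p)-up,\qquad u=u^\infty+Bp,\qquad\p_\nu p=0 .
\end{equation}
This system is normally parabolic. By Amann's theory \cite{Am1,Am2} it
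generates a local semiflow on the data with $u>0$ in $W^{1,6}(\Omega)^N$.
For $t>0$ the solutions are smooth and depend smoothly on time and data.

We shall often use that stable cycles of ordinary differential equations
persist under $C^1$-small perturbations.

\section{The gradient-flow structure and its absence}\label{s3}

\begin{lem}\label{easy}
In every habitat, $u^\infty$ is the only positive steady state, and it is
linearly stable. If $A$ is symmetrizable, then (ii) of Theorem~\ref{T2}
holds, with an exponential rate.
\end{lem}

\begin{proof}
Testing the stationary equation with $p$ gives $p=0$. An eigenpair of the
linearization satisfies
$\lambda\int\langle B\phi,\phi\rangle
=-\sum_i\int u_i^\infty(|\nabla\phi_i|^2+|\phi_i|^2)$,
so $\Re\lambda<0$. If $DA$ is symmetric, then $DB$ is symmetric positive
definite. The entropy $\mathcal E=\frac12\int p\cdot DBp$ of \cite{KMV}
then satisfies
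$\mathcal E'=-\sum_id_i\int u_i(|\nabla p_i|^2+p_i^2)
\le-c(\inf u)\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} and Corollary~\ref{C1}, given
Theorem~\ref{T1}]
Lemma~\ref{easy} gives (i)$\Rightarrow$(ii), the implication
(ii)$\Rightarrow$(iii) is clear, and Theorem~\ref{T1} gives
(iii)$\Rightarrow$(i).

The matrix in the corollary is not symmetrizable, since
$a_{12}a_{23}a_{31}\ne a_{21}a_{32}a_{13}$. For small $\tau$ its inverse
$B$ has negative off-diagonal entries, so it is a nonsingular
$M$-matrix. With $J=I^c$, the determinant in \eqref{kmv} equals
$\det A_{II}\,((B_{JJ})^{-1}u_J^\infty)_j$. This is positive in every
habitat, because $(B_{JJ})^{-1}$ has non-negative entries.
\end{proof}

\emph{From now on $A$ is not symmetrizable.}
For a finite set $\W$ of patches, let $p=(p^a)\in(\R^N)^\W$, with $A$ and
$B$ acting patch by patch. Put
$L_i^{ab}p=(p_i^a-p_i^b)(e_i^a-e_i^b)$. The equation
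\[
B\dot p+gp+cL_i^{ab}p=0
\]
describes patches with a leak $g>0$, two of which exchange species $i$
through a link of conductance $c\ge0$. Let $\G$ be the semigroup
generated by the propagators of all these equations, with $g$ fixed.
It preserves $Z=\{\sum_ap^a=0\}$, and $\sum_ap^a$ evolves by $e^{-gtA}$.

\begin{lem}[growth]\label{growth}
There are $\W$ and $g>0$ such that $\G$ is unbounded on $Z$.
\end{lem}

\begin{proof}
\emph{Step 1: a rotating ensemble.}
There is a real antisymmetric $Y$ with $(BY)_{ii}>0$ for all $i$.
Otherwise, separation gives a diagonal $D\ge0$, $D\ne0$, with
$\operatorname{tr}(DBY)=0$ for all such $Y$. Then $d_ib_{ij}=d_jb_{ji}$.
Irreducibility forces $D>0$, so $DA$ is symmetric, a contradiction.

Shrink $Y$ so that $I+\ii Y=SS^*$ for some $S$. For $a$ in the unit
sphere of $\C^N=\R^{2N}$, set
\[
p^a(t)=e^{gt}\Re(e^{\ii t}Sa),\qquad h^a=-B\dot p^a-gp^a .
\]
Fix $i$. Then $e^{-gt}p_i^a=\mathsf p(t)\cdot a$ and
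$e^{-gt}h_i^a=\mathsf h(t)\cdot a$, where $\mathsf p,\mathsf h\in\R^{2N}$
are $2\pi$-periodic, $|\mathsf p|=1$, and
\[
\mathsf h\cdot\mathsf p
=\Re\big[(-(g+\ii)B-g)(I+\ii Y)\big]_{ii}=(BY)_{ii}+O(g).
\]
Fix $g$ so that this is positive for every $i$.

\emph{Step 2: a finite ensemble.}
Take finite subsets $\W_n=-\W_n$ of the sphere that become
equidistributed. Call a nonempty proper subset $E\subset\W_n$ an
\emph{upper set} if $p_i^a\ge p_i^b$ whenever $a\in E$ and $b\notin E$.
We claim that for large $n$, all $t$ and all $i$,
\begin{equation}\label{upper}
\sum_{a\in E}h_i^a(t)>0\quad\text{for every upper set }E .
\end{equation}
Suppose this fails along a sequence with $t_n\to t$. The set $E_n$ lies
between $\{\mathsf p\cdot a>s_n\}$ and $\{\mathsf p\cdot a\ge s_n\}$.
Replacing $E_n$ by $-(\W_n\setminus E_n)$, which has the same sum, we may
assume $s_n\to s\in[0,1]$. If $s=1$, then $E_n$ concentrates at
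$\mathsf p$, and every term is positive. If $s<1$, the normalized sum of
$\mathsf h\cdot a$ tends to
$(\mathsf h\cdot\mathsf p)\int_{\{\mathsf p\cdot a>s\}}\mathsf p\cdot a\,da>0$.
This proves the claim. Fix such a set $\W$.

\emph{Step 3: conductances.}
For fixed $t$ and $i$, the linear map
$c\mapsto\sum_{a<b}c^{ab}(p_i^a-p_i^b)(e^a-e^b)$ is onto the vectors of
sum zero, since $p_i$ is not constant. The vector $h_i$ is interior to
the image of $\{c\ge0\}$. If not, some nonconstant $\psi$ would satisfy
$(\psi^a-\psi^b)(p_i^a-p_i^b)\ge0$ for all $a,b$, and $\psi\cdot h_i\le0$.
But the nontrivial superlevel sets of $\psi$ are upper sets, so the
layer-cake formula and \eqref{upper} give $\psi\cdot h_i>0$.

Thus $h_i$ is the image of some $c>0$. By surjectivity and a partition of
unity, $c=c_i(t)$ can be chosen smooth and $2\pi$-periodic. So $p$ solves
$B\dot p+gp+\sum c_i^{ab}(t)L_i^{ab}p=0$. The period map has the
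eigenvalue $e^{2\pi g}>1$ on $Z$. By the Lie--Trotter formula, it belongs
to the closure of $\G$.
\end{proof}

We now use this growth to charge a reservoir. Consider the following
\emph{linear circuit}. It consists of the patches $\W$, one more patch
called the \emph{sensor}, and a \emph{reservoir} where species $1$ has a
prescribed constant potential $\alpha_1$.

Each species has a \emph{hub}, joined by \emph{spokes} to all patches of
$\W$. The hub of species $1$ is also joined to the reservoir. One further
spoke, for species $1$, joins the reservoir to the sensor. Spoke $l$ has
resistance $sR_l(t)$, where $R_l$ is $2\pi$-periodic and $s>0$ is a
parameter. The patches obey
\begin{equation}\label{circ}
B\dot p^a+gp^a+J^a=0 .
\end{equation}
The outgoing currents $J_i^a$ are given by Ohm's law, with zero net
current at each hub.

If the circuit is exponentially stable, it has a unique periodic
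solution. We then write $\alpha_1Q(s)$ for the mean current entering the
reservoir. We write $x$ for the potential of species $1$ at the sensor,
$\alpha_1x_0(s)$ for its mean, and $\alpha_1\Re(\xi(s)e^{\ii t})$ for its
first harmonic.

\begin{lem}[charging]\label{charge}
One can choose $\W$, $g$, smooth $R_l>0$ and $s_*$ so that, at $s=s_*$,
the circuit is exponentially stable and
\begin{equation}\label{signs}
Q>0,\qquad Q'<0,\qquad\xi\ne0,\qquad\Re(\xi'/\xi)<0 .
\end{equation}
\end{lem}

\begin{proof}
At first, omit the sensor and use direct links, one at a time. Let
$\alpha_1=1$, start from $p=0$, and run three stages:
\begin{enumerate}[(1)]
\item link species $1$ of a patch $a$ to the reservoir, with unit
conductance, for unit time;
\item apply some $\Pi\in\G$;
\item link a patch $a'$ to the reservoir as in (1).
\end{enumerate}
The first stage produces a vector $v$ supported in $a$. In total the
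reservoir receives $\ell((\Pi v)^{a'})-C$, where the constant $C$ and the
linear form $\ell$ on $\R^N$ are fixed. Both $v$ and $\ell$ are nonzero,
because $I-\exp(-A(g+e_1\otimes e_1))$ is invertible.

The span of $\G v$ is invariant under $A$ and all $AL_j^{bc}$, hence
under all $L_j^{bc}$. If it contains a vector whose $j$-th component is
not constant over the patches, it therefore contains all
$e_j^b-e_j^c$. By irreducibility it contains $Z$. By the transposed
argument, the forms $p\mapsto\ell((\Pi p)^{a'})$ separate the points of
$Z$.

If $\ell((\Pi v)^{a'})$ were bounded over all $\Pi$ and $a'$, the
semigroup $\G$ would thus be bounded on $Z$. So by Lemma~\ref{growth}
this quantity is unbounded. Its sum over $a'$ is bounded, so it is
unbounded from above. Choose $\Pi$ and $a'$ so that the reservoir
receives a positive amount.

Divide all conductances by $s$. The amount received tends to zero as
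$s\to\infty$, so at some $s_1>1$ it is less than half its value at $s=1$.
Append a long stage with no links, and repeat the schedule periodically.
For $s\in[1,s_1]$ the period map is then a contraction, and the periodic
solution starts each period arbitrarily close to $0$. Hence $Q(1)>0$ and
$Q(s_1)<Q(1)$.

Spoke conductances $c^a$ act as direct links of conductance
$c^ac^b/\sum_{b'}c^{b'}$. A schedule with one link at a time is therefore
a bounded a.e.\ limit of schedules with smooth positive spoke
conductances. Stability and the two inequalities survive this
approximation. They give $s_*$ with $Q>0$ and $Q'<0$. Rescale time,
together with $g$ and the conductances, to make the period $2\pi$.

Finally, give the sensor spoke the conductance $k(2+\cos t)/s$. As
$k\to0$, this changes $Q$ by $O(k)$, and
$\xi(s)=ks^{-1}((\ii B+g)^{-1})_{11}+O(k^2)$, both in $C^1$. The matrix
entry is nonzero by \eqref{sector}. So \eqref{signs} holds for small $k$.
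\end{proof}

\section{Existence of stable cycles on networks}\label{s4}

A \emph{network} is a finite connected graph $\Gamma$ whose vertices are
\emph{patches} or \emph{junctions}. A patch $a$ has a volume $\mu_a>0$
and a positive vector $U^a\in\R^N$. An edge $e\simeq[0,1]$ has a weight
$\gamma_e>0$ and a positive vector $U^e\in\R^N$. Given $\delta>0$, the
unknown $p(t)\in H^1(\Gamma)^N$ is continuous at the vertices and solves
\begin{equation}\label{net}
\sum_a\mu_a(B\dot p^a+\delta u^ap^a)\cdot\phi^a
+\sum_e\gamma_e\int_0^1(u\,\p_yp)\cdot\p_y\phi\,dy=0,\qquad u=U+Bp,
\end{equation}
for all $\phi\in H^1(\Gamma)^N$.

For a periodic solution with $u>0$, put $\underline u_i=\min_tu_i$ and
$\chi_i=\max_t|\p_yp_i|^2/\underline u_i$. We shall require that
\begin{equation}\label{weak}
\sum_{e,i}\gamma_e\int_0^1\chi_i(B\phi)_i^2
\le c_*^2\sum_{e,i}\gamma_e\int_0^1\underline u_i|\p_y\phi_i|^2
\quad\text{if $\phi$ vanishes at the patches.}
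\end{equation}
Then the linearized edge equations are coercive for given patch values.
Near the solution, the edge profiles are therefore smooth functions of
the patch values, and \eqref{net} is an ordinary differential equation.

\begin{prop}\label{network}
Some planar network has a stable cycle with $u>0$ satisfying
\eqref{weak}.
\end{prop}

The task is to let the circuit of Lemma~\ref{charge} generate its own
resistances $R_l(t)$. We choose, in this order: the gate constants, a
large gain $G$, a slow rate $\rho$, a filter, a volume ratio $\eta$, and
$\delta$. Each choice may depend on all the earlier ones.

\subsection{Gates}

Let $\theta>1$ and $t_k=2\pi k/M$. For a \emph{clock signal}
$w=re^{\ii t}$ with $r<\theta$, define
\begin{equation}\label{res}
\widetilde R_l(w)=r_0+\sum_{k=1}^M
\frac{\beta_{lk}}{\theta-\Re(we^{-\ii t_k})},\qquad
\beta_{lk}=\frac{\sqrt{\theta^2-1}}{M}R_l(t_k).
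\end{equation}
Use the increasing change of variable
$s=s(r)=\sqrt{(\theta^2-1)/(\theta^2-r^2)}$. Then
\[
\frac{\sqrt{\theta^2-1}}{\theta-r\cos t}
=s\sum_{n\in\mathbb Z}\varrho^{|n|}e^{\ii nt},\qquad
\varrho=\frac r{\theta+\sqrt{\theta^2-r^2}},
\]
and $\varrho\to1$ in $C^1$, as a function of $s$ near $s_*$, when
$\theta\downarrow1$. Take $\theta-1$ small, then $M$ large, then $r_0>0$
small. Then $\widetilde R_l$ is as close as we wish to $sR_l(t)$ in $C^1$
with respect to $(t,s)$. Fix these constants so that Lemma~\ref{charge}
remains true with the resistances \eqref{res}. From now on $Q,x_0,\xi$
refer to these resistances, and $r_*$ is defined by $s(r_*)=s_*$.

Each term of the sum in \eqref{res} will come from one edge, called a
\emph{gate}. For a spoke of species $i$, this edge has
\[
\gamma=(G\beta_{lk})^{-1},\qquad U_i=G\theta,\qquad
U_j=G\Theta\quad(j\ne i).
\]
Suppose the potentials $p_j$, $j\ne i$, are constant along the gate and
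equal to \emph{control values} $q_j$. Since $u_i$ is then affine in
$p_i$, the current of species $i$ is exactly
\begin{equation}\label{gate}
\frac1{\beta_{lk}}\Big(\theta+\sum_{j\ne i}b_{ij}\frac{q_j}G
+b_{ii}\frac{p_i(0)+p_i(1)}{2G}\Big)\big(p_i(0)-p_i(1)\big).
\end{equation}
Choose $j\ne i$ with $b_{ij}\ne0$, and let
$P^{lk}=-Ge^{-\ii t_k}e_j/b_{ij}\in\C^N$. If
\begin{equation}\label{control}
q=\Re(P^{lk}w)+O(1),
\end{equation}
the first bracket in \eqref{gate} is $\theta-\Re(we^{-\ii t_k})+O(1/G)$.
Fix $\Theta$, independently of $G$, so that all other components of $u$
are at least $G$ on the gate.

Replace each spoke by its $M$ gates in series with a resistor $r_0$. By
the implicit function theorem, the currents $J^a$ are smooth functions of
the patch potentials, of the values $q/G$, and of $1/G$, including at
$1/G=0$. At $1/G=0$ they are the currents given by \eqref{res}.

\subsection{Relays}

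Condition \eqref{control} asks for signals much larger than those they
switch. We obtain them from linear patches.

Given a scalar input $q_1^0(t)$, set $q_j^0=0$ for $j>1$. A \emph{relay
system} is a finite sequence of equations
\begin{equation}\label{relay}
T^nB\dot q^n+q^n=\sum_{k<n}\Lambda^{nk}q^k,\qquad n=1,2,\dots,
\end{equation}
where the matrices $T^n>0$ and $\Lambda^{nk}\ge0$ are diagonal, and
$\sum_k\Lambda^{nk}<I$. An \emph{output} of species $i$ is a combination
$\sum_k\lambda_kq_i^k$ with $\lambda_k\ge0$ and $\sum\lambda_k<1$.

Relay systems are exponentially stable. Their steady response to the
input $1$ has all its components in $[0,1]$. Oscillating inputs behave
very differently.

\begin{lem}[amplification]\label{amp}
For every $P\in\C^N$, there is a relay system whose last relay responds
to the input $\cos t$ by $\Re(Pe^{\ii t})$.
\end{lem}

\begin{proof}
Let $K_i\subset\C$ be the set of complex amplitudes of outputs of species
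$i$, over all relay systems. It is convex and contains $0$. Adding a relay
shows that $\prod_i\overline K_i$ is invariant under $(I+\ii TB)^{-1}$ for
diagonal $T>0$, and by continuity for $T=\tau e_i\otimes e_i$. Thus, for
$\tau>0$, $j\ne i$, $Z_i\in\overline K_i$ and $Z_j\in\overline K_j$,
\[
\frac{Z_i-\ii\tau b_{ij}Z_j}{1+\ii\tau b_{ii}}\in\overline K_i .
\]
Take $Z_j=0$ and iterate. Since $(1+\ii\tau/n)^{-n}\to e^{-\ii\tau}$, the
set $\overline K_i$ is a centred disc, of radius $r_i\in[0,\infty]$.
Clearly $r_1\ge1$.

Suppose that $r_j>0$, $b_{ij}\ne0$ and $r_i<\infty$. Take $Z_i=r_i$, and
$Z_j$ with $-\ii b_{ij}Z_j>0$. For small $\tau$ the number above has
modulus greater than $r_i$, which is impossible. By irreducibility, all
$r_i$ are infinite. A dense convex subset of $\C$ is $\C$, so $K_i=\C$.
It remains to feed the amplitudes $(I+\ii B)P$ into a relay with $T=I$.
\end{proof}

\begin{lem}[filtering]\label{filt}
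Let $\rho>0$, and let $H$ be the Laplace transform of
$h(t)=\frac\rho2e^{-\rho t}(1+\cos t)$. On the half-plane
$\Re\zeta\ge-\rho/2$, the function $H$ is a uniform limit of transfer
functions of outputs of species $1$.
\end{lem}

\begin{proof}
We have $h\ge0$ and $\int_0^\infty h<1$. Summing geometric series shows
that
\[
\sum_{k\ge1}\tau h(k\tau)(1+\tau\zeta)^{-k}\to H(\zeta)\qquad(\tau\to0),
\]
uniformly on the half-plane. For fixed small $\tau$ the series converges
uniformly there, and its weights have sum less than $1$. So it is enough
to approximate $(1+\tau\zeta)^{-1}$ by a single relay.

Let $T=\operatorname{diag}(\tau/b_{11},\tau',\dots,\tau')$ with
$\tau'\le\tau$. By \eqref{sector}, for small $\tau$,
\[
|\langle(T^{-1}+\zeta B)v,v\rangle|\ge c\langle T^{-1}v,v\rangle
\qquad(\Re\zeta\ge-\rho/2).
\]
Hence the solution of $(I+\zeta TB)v=e_1$ satisfies $|v_1|\le C$ and
$|v_j|^2\le C\tau'/\tau$ for $j>1$. The first row then gives
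$|v_1-(1+\tau\zeta)^{-1}|\le C\sqrt{\tau'/\tau}$. Let $\tau'\to0$.
\end{proof}

\subsection{The limit $\rho\to0$}

We now close the loop. The reservoir becomes a patch of volume $1/\rho$,
with potential $\alpha\in\R^N$. The clock is extracted from the sensor
signal $x$:
\begin{equation}\label{loop}
\rho^{-1}B\dot\alpha+g^\alpha\alpha+Je_1=0,\qquad
\dot w_0=\rho(x-w_0),\qquad
\dot w=(\ii-\rho)w+\rho\kappa x .
\end{equation}
Here $J$ is the current leaving the reservoir, $\kappa=2r_*/\xi(s_*)$,
and $g^\alpha=(Q(s_*),g',\dots,g')$ with $g'$ large. Note that
\[
\tilde x:=\tfrac12\big(w_0+\Re(w/\kappa)\big)=h*x .
\]
For each gate, feed $\tilde x$ into the relay system of Lemma~\ref{amp}
with $P=2\kappa P^{lk}$, and use its last relay as the control $q$.
Together with \eqref{circ} and \eqref{gate}, this is an autonomous
system.

Write $w=re^{\ii\vartheta}$ and use $\vartheta$ as time. The variables
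$I=(\alpha,r,w_0)$ are slow. At $\rho=0$ the relays have a stable
periodic solution satisfying \eqref{control}. The error there is a
constant multiple of $w_0$, bounded independently of $G$. For large $G$,
the remaining fast variables therefore also have an exponentially stable
periodic solution.

Average the slow equations along it. Up to an error $O(1/G)$ in $C^1$,
and with $s=s(r)$, we obtain
\begin{equation}\label{avg}
\begin{gathered}
B\alpha'=-g^\alpha\alpha+Q(s)\alpha_1e_1,\\
r'=-r+\tfrac12\alpha_1\Re(\kappa\xi(s)),\qquad
w_0'=-w_0+\alpha_1x_0(s).
\end{gathered}
\end{equation}
This system has the equilibrium $(e_1,r_*,x_0(s_*))$. One eigenvalue of
its linearization is $-1$. As $g'\to\infty$, another $N-1$ eigenvalues
are asymptotic to those of $-g'(a_{ij})_{i,j>1}$, and so have negative
real parts. The last two tend to the eigenvalues of
\[
\begin{pmatrix}
0&Q's'/b_{11}\\ r_*&-1+r_*s'\Re(\xi'/\xi)
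\end{pmatrix}.
\]
By \eqref{signs}, this matrix has negative trace and positive
determinant. Fix $g'$ large. For every large $G$, the averaged system
then has a nearby equilibrium whose eigenvalues $\mu$ all satisfy
$\Re\mu<0$.

The usual averaging argument \cite{PR} now gives a stable cycle for small
$\rho$. Indeed, divide the slow part of the periodicity condition by
$\rho$. The implicit function theorem applies at $\rho=0$ and yields a
fixed point of the return map. Its multipliers either tend to those of
the fast system or have the form $1+2\pi\rho\mu+o(\rho)$.

Fix $\rho$. By Lemma~\ref{filt} and Lemma~\ref{app} in the Appendix, we
may replace the equations for $w_0,w$ by a relay system with input $x$
and keep a stable cycle. All controls now come from one relay system
driven by the sensor.

Discard unused relays, and duplicate the others until each feeds exactly
one later relay or one gate. Differences between copies decay, so the
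cycle remains stable. The relays now form a forest.

\subsection{The limits $\eta\to0$ and $\delta\to0$}

Make relay $n$ a patch of volume $\eta^n$, with leak
$(T^n)^{-1}(I-\sum_k\Lambda^{nk})$ per unit volume. Join it to relay $k$
by a resistor for species $i$, of conductance
$\eta^n\Lambda_i^{nk}/T_i^n$, whenever this is positive. The index $k=0$
stands for the sensor, which has volume $1$ like the patches of $\W$.
Dividing each equation by the corresponding volume, we recover the
previous system up to $O(\eta)$. Fix $\eta$ so that the stable cycle
persists.

We next write this system in the form \eqref{net}.
\begin{itemize}
\item A patch with leak $g^a$ per unit volume gets $U^a=g^a/\delta$.
\item A resistor of conductance $k$ for species $i$ becomes an
\emph{$i$-wire}. This is an edge with $\gamma=\delta^2$,
$U_i=k/\delta^2$, and $U_j=1/\delta$ for $j\ne i$.
\item Hubs and ends of gates are junctions. The resistance $r_0$ of a
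spoke is divided among $M+1$ wires, which alternate with its gates.
\item For each gate of species $i$ and each $j\ne i$, a $j$-wire of unit
conductance joins one end of the gate to its controlling relay.
\end{itemize}

This network can be made planar. Contract each gate to a point. For each
$i$, the $i$-wires form a tree, a forest, and possibly some edges from the
sensor to the forest. The tree and the remainder share at most the
sensor, so this graph is planar. Draw these $N$ graphs on a common set of
vertices, in general position, each without self-crossings. Only wires of
different species cross. Make each crossing a junction, dividing the
resistance of each wire among its pieces. Finally, expand each gate into
a short segment, with its two $i$-wires at opposite ends.

Let $\delta\to0$. On a wire, $u_j/U_j=1+O(\delta)$ for every $j$. By the
implicit function theorem, the current of species $j$ along it is
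$\gamma U_j\,(p_j(0)-p_j(1)+O(\delta))$, with an error estimate valid in
$C^2$ with respect to the end values. The factor $\gamma U_j$ equals the
prescribed conductance on a $j$-wire, and $\delta$ on the other wires.

At junctions touching neither a $j$-wire nor a gate, divide the equation
for species $j$ by $\delta$. At $\delta=0$ the equations on the gates and
junctions are then triangular:
\begin{enumerate}[(1)]
\item each control species is constant on its gate and equal to its value
at the relay, because the gate is a dead end for it;
\item the spokes carry the currents determined by \eqref{gate};
\item the remaining junction values solve a linear Dirichlet problem on a
connected graph.
\end{enumerate}
Each block has an invertible linearization. Thus \eqref{net} reduces to
an ordinary differential equation that converges in $C^1$ to the previous
one. For small $\delta$ it has a stable cycle with $u>0$.

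It remains to check \eqref{weak}. Let $\mathcal D$ denote the sum on its
right-hand side. For each species, every point of a gate is joined to a
patch by a path of resistance $\int dy/(\gamma\underline u_i)\le C$.
So $|\phi|^2\le C\mathcal D$ on the gates. There we also have
$\gamma\le C/G$, $\underline u_i\ge G/C$ and $|\p_yp|\le C$. These
constants do not depend on $G$, once the later parameters are small.
Hence the gates contribute at most $CG^{-2}\mathcal D$ to the left-hand
side of \eqref{weak}.

On the wires, $\gamma\chi_i=O(\delta^3)$ and
$|\phi|^2=O(\delta^{-1})\mathcal D$, so they contribute
$O(\delta^2)\mathcal D$. Thus \eqref{weak} holds if $G$ was chosen large
enough and $\delta$ is small. Proposition~\ref{network} is proved.\qed

\section{Long-time oscillations in thin domains}\label{s5}

Fix the network of Proposition~\ref{network}. Write its cycle as
$p^0(\omega_0t)$, with $p^0$ of period $2\pi$. In this section constants
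may depend on the network, but not on $\eps$.

\subsection{The domain and the function spaces}

Embed the network in $\R^d$. Replace each patch by a smooth chamber of
volume $\mu_a$. Replace each edge by a smooth curve of length $L_e$,
straight near its ends, which meets the chambers orthogonally at flat
parts of their boundaries. Thicken the curve to a tube whose
cross-section is a ball of measure $\eps^{d-1}\gamma_eL_e$. Near each
vertex, round off the corners by the $\eps$-dilate of a fixed smooth
shape. Call the resulting domain $\Omega_\eps$.

Let $U_\eps$ equal $U^a$ in the chambers and $U^e$ in the tubes. In
\emph{transition zones} of diameter $O(\eps)$ at the ends of the tubes,
interpolate by smooth convex combinations, with $|\nabla U_\eps|\le
C/\eps$. We look for a $2\pi$-periodic solution of
\begin{equation}\label{F}
F_\eps(p,\omega):=\omega B\p_tp+\delta up-\eps^{1-d}\dive(u\nabla p)=0,
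\qquad u=U_\eps+Bp,\qquad\p_\nu p=0 .
\end{equation}
Dilating space by $(\delta\eps^{d-1})^{1/2}$ and time by $\delta/\omega$
turns \eqref{F} into \eqref{pot}, in a habitat whose $u^\infty$ is the
dilate of $U_\eps$.

Put $\nn f=\eps^{(1-d)/2}\|f\|_{L^2(\Omega_\eps)}$. We use the spaces
$V=H^1$ and $W=\{\phi\in H^2:\p_\nu\phi=0\}$, with norms
\[
\|\phi\|_V^2=\|\phi\|_{L^2}^2+\nn{\nabla\phi}^2,\qquad
\|\phi\|_W=\|\phi\|_V+\nn{\eps\nabla^2\phi}.
\]
Cover $\Omega_\eps$ by cells of size $\eps$, with bounded overlap and
uniformly regular shapes after rescaling.

The means of $\phi$ on two adjacent cells differ by at most
$C\eps^{1/2}\nn{\nabla\phi}$, the norm being taken over those cells. The
mean on a cell in a chamber differs from the chamber mean $\phi^a$ by at
most $C\eps^{1/6}\|\phi\|_V$, by the embedding $H^1\subset L^6$ in the
chamber. Each cell is joined to a chamber by a chain of $O(1/\eps)$
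cells. Summing along the chain and using the local Sobolev inequality, we
get, on every cell $\mathcal C$,
\begin{equation}\label{cell}
\Big(|\mathcal C|^{-1}\int_{\mathcal C}|\phi|^6\Big)^{1/6}
\le C\|\phi\|_V .
\end{equation}
The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ and the
interior and Neumann $H^2$ estimates, applied on rescaled cells, now give
\begin{equation}\label{prod}
\begin{gathered}
\|\phi\|_\infty\le C\|\phi\|_W,\qquad
\nn{\phi\nabla\psi}\le C\min\{\|\phi\|_V\|\psi\|_W,\|\phi\|_W\|\psi\|_V\},\\
\nn{\eps\dive(\phi\nabla\psi)}\le C\|\phi\|_W\|\psi\|_W,\qquad
\|\phi\|_W\le C\big(\nn{\eps\Delta\phi}+\|\phi\|_V\big).
\end{gathered}
\end{equation}

Let $\phi^e(y)$, $y\in[0,1]$, be the cross-sectional means along a tube.
The same estimates show that $\|\phi^e\|_{H^1}\le C\|\phi\|_V$, and that
$\nn{\phi-\phi^e}\le C\eps\|\phi\|_V$ on the tube. The values of
$\phi^a$ and $\phi^e$ agree at the vertices up to
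$C\eps^{1/6}\|\phi\|_V$. Consequently:
\begin{quote}
$(*)$ For a sequence bounded in $V$, with $\eps\to0$, these means
converge along a subsequence, uniformly and weakly in $H^1$, to an
element of $H^1(\Gamma)^N$.
\end{quote}

For periodic functions of time, define
\[
\X=H^2_t(V)\cap H^3_t(V^*)\cap H^1_t(W),\qquad
\Y=H^2_t(V^*)\cap H^1_t(L^2),
\]
where the $L^2$ space in $\Y$ has the norm $\nn{\eps^dF}$. By
\eqref{prod} and the Leibniz rule, $F_\eps:\X\times\R\to\Y$ is a
polynomial map of degree two whose coefficients are bounded uniformly in
$\eps$.

Extend $p^0$ to a function $p_\eps$ on $\Omega_\eps$. Make it constant in
space on chambers, near junctions and across tubes, using cutoffs in the
transition zones. Then $U_\eps+Bp_\eps\ge c>0$. The gradient
$\nabla p_\eps$ is bounded and supported in the tubes. The Hessian
$\nabla^2p_\eps$ is bounded outside the transition zones and is
$O(1/\eps)$ inside them. The same bounds hold for time derivatives.

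It follows that $\nn{\eps^dF_\eps(p_\eps,\omega_0)}=O(\eps^{1/2})$.
Testing $F_\eps(p_\eps,\omega_0)$ with $\phi\in V$ gives the left-hand
side of \eqref{net} for the means of $\phi$, up to
$O(\eps^{1/6})\|\phi\|_V$. Both statements can be differentiated in time.
Therefore
\begin{equation}\label{resid}
\|p_\eps\|_\X\le C,\qquad\|F_\eps(p_\eps,\omega_0)\|_\Y\to0 .
\end{equation}

\subsection{Uniform estimates}

Floquet multipliers of modulus at least $1$ have the form
$e^{2\pi\lambda}$, with
$\lambda\in\Sigma=\{\Re\lambda\ge0,\ |\Im\lambda|\le\frac12\}$. They
correspond to periodic null vectors of
\[
\LL(\lambda)\phi=\omega(\p_t+\lambda)B\phi+\delta(u\phi+pB\phi)
-\eps^{1-d}\dive\big(u\nabla\phi+(B\phi)\nabla p\big).
\]
To remove the time translations, let
$\ell(\phi)=\sum_a\int_0^{2\pi}\phi^a\cdot\p_tp^{0,a}\,dt$, and put
\[
\mathcal M(\lambda)(\phi,c)
=\big(\LL(\lambda)\phi+cB\p_tp,\ \ell(\phi)\big).
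\]
At an exact periodic solution,
$\LL(\lambda)\p_tp=\omega\lambda B\p_tp$. If also $\ell(\p_tp)\ne0$, it
follows that:
\begin{quote}
$(**)$ For $\lambda\ne0$, $\mathcal M(\lambda)$ is injective if and only
if $\LL(\lambda)$ is. Moreover, $\mathcal M(0)$ is injective if and only
if the multiplier $1$ is algebraically simple.
\end{quote}
The same is true on the network.

\begin{lem}\label{unif}
There are $\lambda_0$ and $C$ such that the following hold for small
$\eps$, with $p=p_\eps$ and $\lambda\in\Sigma$.
\begin{enumerate}[(a)]
\item If $\Re\lambda\ge\lambda_0$ and $\omega$ is near $\omega_0$, then
$\|\phi\|_{L^2_tV}\le C\|\LL(\lambda)\phi\|_{L^2_tV^*}$.
\item If $\Re\lambda\le\lambda_0$ and $\omega=\omega_0$, then
$\mathcal M(\lambda):\X\times\C\to\Y\times\C$ is invertible and
$\|\mathcal M(\lambda)^{-1}\|\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the coupling term.}
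Define $\underline u_i$ and $\chi_i$ as on the network, using
$\nabla p_\eps$. Put
$\mathcal D(\phi)=\sum_i\nn{\sqrt{\underline u_i}\,\nabla\phi_i}^2$.
For small $\eps$,
\begin{equation}\label{hardy}
\sum_i\nn{\sqrt{\chi_i}\,(B\phi)_i}^2
\le4c_*^2\mathcal D(\phi)+C\|\phi\|_{L^2}^2 .
\end{equation}
Otherwise there is a sequence, with $\eps\to0$, for which the left-hand
side is $1$, while $\mathcal D\le1/(4c_*^2)$ and $\|\phi\|_{L^2}\to0$.
Its limit in $(*)$ vanishes at the patches. The left-hand side passes to
the limit, since the transition zones are negligible by \eqref{cell}.
Lower semicontinuity of $\mathcal D$ and \eqref{weak} then give
$1\le1/4$.

\emph{Step 2: a G{\aa}rding inequality.}
We use a variant of Kaplan's Hilbert transform argument \cite{Kap}. On
the $n$-th Fourier mode in time, let $z=1+\lambda+\ii n$, and let $S$ be
the unitary multiplier $\exp(2\ii\vartheta_1\arg z/\pi)$. We test
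$\LL(\lambda)\phi$ with $S\phi$.

By \eqref{sector} and $\vartheta_1>\vartheta_0$,
\[
\Re\langle zB\phi_n,S\phi_n\rangle\ge c|z|\,\|\phi_n\|_{L^2}^2 .
\]
Next, $\Re S\ge\cos\vartheta_1=4c_*$ and
$|S(n)-S(n')|\le C|n-n'|/|z(n')|$. Since the time derivatives of
$\sqrt u$ are bounded, the commutator satisfies
$\|[S,\sqrt u]f\|_{L^2_t}\le C\||z|^{-1}f\|_{L^2_t}$ at each point of
$\Omega_\eps$. So the term with $u\nabla\phi$ contributes at least
\[
4c_*\int\mathcal D(\phi)\,dt
-C\|\phi\|_{L^2_tV}\||z|^{-1}\phi\|_{L^2_tV}.
\]
The weight $\underline u$ does not depend on time, so $S$ preserves
$\int\mathcal D\,dt$. By \eqref{hardy}, the term with $(B\phi)\nabla p$
is therefore at most
$3c_*\int\mathcal D\,dt+C\|\phi\|^2_{L^2_tL^2}$ in modulus. Altogether,
\begin{multline}\label{gard}
\Re\langle\LL(\lambda)\phi,S\phi\rangle
\ge c\big(\||z|^{1/2}\phi\|_{L^2_tL^2}^2+\|\phi\|_{L^2_tV}^2\big)\\
-C\big(\|\phi\|_{L^2_tL^2}^2+\||z|^{-1}\phi\|_{L^2_tV}^2\big).
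\end{multline}
For large $\Re\lambda$ the negative terms are absorbed. This proves (a).

\emph{Step 3: higher norms.}
Let $\Re\lambda\le\lambda_0$. Apply \eqref{gard} to $\p_t^2\phi$. The
commutator $[\p_t^2,\LL]$ is bounded from $H^1_tV$ to $L^2_tV^*$.
Interpolation in time therefore gives
\[
\|\phi\|_{H^2_tV}+\|\phi\|_{H^{5/2}_tL^2}
\le C\big(\|\LL\phi\|_\Y+\|\phi\|_{L^2_tV}\big).
\]
Testing with $\phi$ itself and using \eqref{hardy} gives
$\|\phi\|_{L^2_tV}\le C(\|\LL\phi\|_\Y+\|\phi\|_{H^{1/2}_tL^2})$,
and we interpolate once more. The equation then bounds the norm in
$H^3_tV^*$.

For the norm in $H^1_tW$, solve the equation for $\eps\Delta\phi$ and use
the last estimate in \eqref{prod}. The lower-order terms are bounded by
$\|\phi\|_{H^2_tV}$, by \eqref{cell} and the bounds on $U_\eps$ and
$p_\eps$. Thus
\begin{equation}\label{high}
\|\phi\|_\X\le C\big(\|\LL(\lambda)\phi\|_\Y+\|\phi\|_{L^2_tL^2}\big).
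\end{equation}

For large real $\lambda$, \eqref{gard} and the Lax--Milgram lemma solve
$\LL(\lambda)\phi=F$ in $L^2_tV\cap H^{1/2}_tL^2$. If $F\in\Y$,
difference quotients in time and elliptic regularity give $\phi\in\X$.
For fixed $\eps$ the embedding $\X\subset\Y$ is compact. Hence every
$\LL(\lambda)$ and $\mathcal M(\lambda)$ is Fredholm of index zero.

\emph{Step 4: compactness.}
If (b) fails, there is a sequence with $\eps\to0$, convergent
$\lambda_\eps$, $\|\phi_\eps\|_\X+|c_\eps|=1$ and
$\mathcal M(\lambda_\eps)(\phi_\eps,c_\eps)\to0$. The means of
$\phi_\eps$ converge weakly, along a subsequence, to some
$\phi\in H^2_t(H^1(\Gamma)^N)$, and $c_\eps\to c$. Test the equation with
smooth functions on $\Gamma$, extended in the same way as $p^0$. We find
that $(\phi,c)$ is a null vector of the operator $\mathcal M$ of the
network.

By \eqref{weak}, the edge values of $\phi$ are determined by its patch
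values. The network cycle is stable, so $(**)$ gives $\phi=0$ and $c=0$.
The chamber means converge strongly in $L^2_t$. Poincar\'e's inequality
in the chambers and \eqref{cell} in the tubes then give $\phi_\eps\to0$
in $L^2_tL^2$. This contradicts \eqref{high}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The derivative of the map
$(p,\omega)\mapsto(F_\eps(p,\omega),\ell(p-p_\eps))$ at
$(p_\eps,\omega_0)$ is $\mathcal M(0)$. Its inverse and the second
derivative of the map are uniformly bounded. By \eqref{resid} and the
contraction principle, for small $\eps$ there is a real solution
$(p,\omega)$ of \eqref{F} with
\[
\|p-p_\eps\|_\X+|\omega-\omega_0|\to0 .
\]
By \eqref{prod}, $p-p_\eps\to0$ uniformly. Hence $u>0$. Also
$\ell(\p_tp)\ne0$, so $p$ is not stationary. Since $p$ is continuous in
time with values in $H^2\subset W^{1,6}$, parabolic regularity makes it
smooth.

Replacing $(p_\eps,\omega_0)$ by $(p,\omega)$ changes
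$\mathcal M(\lambda)$ by $o(1)$ in operator norm, uniformly for bounded
$\lambda$. For fixed $\omega$, \eqref{prod} shows that replacing $p_\eps$
by $p$ changes $\LL(\lambda):L^2_tV\to L^2_tV^*$ by $o(1)$, uniformly in
$\lambda$. So both parts of Lemma~\ref{unif} hold at the exact solution.
By $(**)$, it is a stable cycle.

The linearized period map is compact, by parabolic smoothing. The
Poincar\'e map of the semiflow in $W^{1,6}$ is therefore a $C^1$ map
whose derivative at the fixed point has spectral radius less than $1$.
It is a local contraction in an equivalent norm, which gives the
exponential attraction. Rescaling \eqref{F} to \eqref{pot} completes the
proof.
\end{proof}

\section*{Appendix}
\setcounter{section}{1}\setcounter{lem}{0}
\renewcommand{\thesection}{\Alph{section}}

\begin{lem}\label{app}
Consider a smooth finite-dimensional system $\dot y=f(y,\tilde x)$. Here
$\tilde x$ is the output of an exponentially stable finite-dimensional
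linear system, with scalar input $x=e\cdot y$ and transfer function $H$.
Suppose that the coupled system has a stable cycle.

Let $H_n$ be transfer functions of other such linear systems. Assume
that, for some $\beta>0$, the functions $H_n$ and $H$ are bounded and
holomorphic on $\Re\zeta>-\beta$, and that $H_n\to H$ uniformly there.
Then, for large $n$, the system with $H_n$ has a stable cycle, whose
$y$-component converges to the original one.
\end{lem}

\begin{proof}
Eliminate the linear system. Cycles of frequency $\omega$ are then the
$2\pi$-periodic zeros of
\[
\Phi_H(y,\omega)=\omega\p_ty-f\big(y,H(\omega\p_t)\,e\cdot y\big).
\]
This is a $C^1$ map from $H^2\times\R$ to $H^1$. Cauchy's estimate gives
$H_n'\to H'$ uniformly on the imaginary axis, so $\Phi_{H_n}\to\Phi_H$ in
$C^1$. Since the multiplier $1$ is simple, the derivative becomes
invertible once a phase condition is added. So the cycle persists.

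The Floquet exponents with $\Re\lambda\ge0$, counted with multiplicity,
are the characteristic values of the holomorphic Fredholm family
\[
\phi\mapsto\omega(\p_t+\lambda)\phi-f_y\phi
-f_{\tilde x}H(\omega(\p_t+\lambda))\,e\cdot\phi .
\]
Indeed, the eliminated block is invertible for those $\lambda$. The
families for $H_n$ are invertible for large $\Re\lambda$, uniformly in
$n$. They converge in norm, locally uniformly on a neighbourhood of
$\Sigma$. Hence for large $n$ they are invertible on $\Sigma$ outside a
small disc about $0$.

By the operator Rouch\'e theorem \cite{GS}, the total multiplicity inside
a circle on which such a family is invertible is unchanged by small
holomorphic perturbations. So the disc contains exactly one
characteristic value, which is simple. It is $\lambda=0$, by translation
invariance in time.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACK} P.~Abrams, R.~Cressman, V.~K\v rivan, The role of
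behavioral dynamics in determining the patch distributions of interacting
species, \emph{Amer. Nat.} 169 (2007).
\bibitem{Am1} H.~Amann, Dynamic theory of quasilinear parabolic equations
II, \emph{Differential Integral Equations} 3 (1990).
\bibitem{Am2} H.~Amann, Nonhomogeneous linear and quasilinear elliptic
and parabolic boundary value problems, in \emph{Function Spaces,
Differential Operators and Nonlinear Analysis}, Teubner, 1993.
\bibitem{ACL} J.~Arrieta, A.~Carvalho, G.~Lozada-Cruz, Dynamics in
dumbbell domains I, \emph{J. Differential Equations} 231 (2006).
\bibitem{CCLZ} R.~S.~Cantrell, C.~Cosner, K.-Y.~Lam, H.~Zhang, Ideal free
distribution in a system of multiple predator and prey species, 2026.
\bibitem{CCLX} R.~S.~Cantrell, C.~Cosner, Y.~Lou, C.~Xie, Random
dispersal versus fitness-dependent dispersal, \emph{J. Differential
Equations} 254 (2013).
\bibitem{CHMR} L.~Conger, F.~Hoffmann, E.~Mazumdar, L.~Ratliff, Monotone
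multispecies flows, arXiv:2506.22947.
\bibitem{Cos} C.~Cosner, A dynamic model for the ideal-free distribution
as a partial differential equation, \emph{Theor. Popul. Biol.} 67 (2005).
\bibitem{CW} C.~Cosner, M.~Winkler, Well-posedness and qualitative
properties of a dynamical model for the ideal free distribution,
\emph{J. Math. Biol.} 69 (2014).
\bibitem{Eps} H.~Epstein, Synthesis of passive RC networks with gains
greater than unity, \emph{Proc. IRE} 39 (1951).
\bibitem{FL} S.~Fretwell, H.~Lucas, On territorial behavior and other
factors influencing habitat distribution in birds, \emph{Acta Biotheor.}
19 (1969).
\bibitem{GN} B.~Gess, P.~Nikolaev, Long-time behaviour and bifurcation
analysis of a non-reciprocal two-species aggregation-diffusion system on
the torus, arXiv:2611.04655.
\bibitem{Goh} B.~S.~Goh, Global stability in many-species systems,
\emph{Amer. Nat.} 111 (1977).
\bibitem{GS} I.~Gohberg, E.~Sigal, An operator generalization of the
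logarithmic residue theorem and the theorem of Rouch\'e, \emph{Math.
USSR Sb.} 13 (1971).
\bibitem{Kap} S.~Kaplan, Abstract boundary value problems for linear
parabolic equations, \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966).
\bibitem{KMV} S.~Kondratyev, L.~Monsaingeon, D.~Vorotnikov, A
fitness-driven cross-diffusion system from population dynamics as a
gradient flow, \emph{J. Differential Equations} 261 (2016);
arXiv:1603.06431.
\bibitem{LTW} Y.~Lou, Y.~Tao, M.~Winkler, Approaching the ideal free
distribution in two-species competition models with fitness-dependent
dispersal, \emph{SIAM J. Math. Anal.} 46 (2014).
\bibitem{Mac} A.~MacCall, \emph{Dynamic Geography of Marine Fish
Populations}, Washington Sea Grant, 1990.
\bibitem{Mor} Y.~Morita, Reaction-diffusion systems in nonconvex domains:
invariant manifold and reduced form, \emph{J. Dynam. Differential
Equations} 2 (1990).
\bibitem{PR} L.~Pontryagin, L.~Rodygin, Periodic solution of a system of
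ordinary differential equations with a small parameter in the terms
containing derivatives, \emph{Soviet Math. Dokl.} 1 (1960).
\bibitem{WC} G.~Wang, L.~Chizat, Local convergence of mean-field Langevin
dynamics: from gradient flows to linearly monotone games,
arXiv:2602.11999.
\end{thebibliography}
\end{document}
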